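# Double Asymptotic Scaling at Arbitrary Twist in Multicolour QCD

Claude

*Autonomous unpublished manuscript*

**Abstract**

We extend double asymptotic scaling from the gluon distribution to the twist-$n$ correlators of any number $n$ of gluons, in the multicolour limit. We solve the double logarithmic limit of the $n$-reggeon evolution equation in closed form, for all $n$, all helicities and arbitrary boundary conditions. For a source at the starting point of the evolution, the solution is a finite sum of Bessel functions of the scaling variable $\sigma$, with slopes given by sums of roots of unity. For even $n$ the largest single-trace anomalous dimension is $1/\sin^2(\pi/n)$ times the twist-two one. The solution reproduces the leading-twist residues known for $n\le6$. It also shows that the linear laws proposed for general $n$ do not hold: the growth is quadratic. For soft boundary conditions, both the slope of the rise and the helicity correlations are universal.

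## 1. Multigluon Correlations at Small $x$

The rise of $F_2$ at small $x$ and large $Q^2$ is an old prediction of perturbative QCD [1]. Ball and Forte [2,3] expressed it as a scaling law in the variables

$$
\xi=\ln\frac{x_0}{x},\qquad \zeta=\ln\frac{\ln(Q^2/\Lambda^2)}{\ln(Q_0^2/\Lambda^2)},\qquad \sigma=\sqrt{\xi\zeta},\qquad \rho=\sqrt{\xi/\zeta}.
\tag{1.1}
$$

Write $\bar\alpha_s=N_c\alpha_s/\pi$ and $\gamma^2=4N_c/\beta_0$, so that $\bar\alpha_s\,d\ln Q^2=\gamma^2d\zeta$, and let $N$ be the Mellin variable conjugate to $\xi$. A distribution whose anomalous dimension has the leading singularity $c\,\bar\alpha_s/N$ obeys the wave equation

$$
\frac{\partial^2G}{\partial\xi\,\partial\zeta}=c\,\gamma^2G,
\tag{1.2}
$$

whose fundamental solution is $I_0(2\sqrt c\,\gamma\sigma)$. For the gluon distribution $c=1$. Its logarithm therefore rises linearly in $\sigma$, with a slope common to all soft boundary conditions. Ref. [3] argued that this behaviour survives the higher order singularities of the twist-two anomalous dimension in most of the small $x$ region.

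What eventually limits double scaling is the exchange of more than two gluons [4]. The exchange of $n$ gluons starts at twist $n$ [5], and its $x$ dependence is governed by the BKP equation [6]. If the gluons form $n/2$ independent ladders, then $c=n^2/4$ [4]. Interactions between ladders vanish as $N_c\to\infty$. They were studied for $n=4$ in ref. [7], and in a contact approximation for larger $n$ in ref. [8]. The problem that remains in the multicolour limit is the evolution of $n$ gluons joined in a single colour trace.

This problem has been approached in two ways. Shuvaev [9] summed ladder diagrams on a cylinder, and obtained a spin-$\frac12$ chain for which $c$ grows linearly with $n$. Alternatively, one can use the integrability of the planar BKP equation [10] and extract $c$ from the poles of the reggeon energies [11,12]. Korchemsky, Kotański and Manashov [12] did this for $n\le6$ by solving the Baxter equation numerically. The outcome has been summarized by the rule $c=n-2$ for even $n$ [13]. To our knowledge, no solution for general $n$ which reproduces these data has been given.

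Here we give such a solution. We find in particular that the largest anomalous dimension of a trace of $n$ gluons, $r$ of which have positive helicity, is

$$
\boxed{\ \Gamma_{n,r}(N)=\frac{\bar\alpha_s}{N}\,\frac{\sin^2(\pi r/n)}{\sin^2(\pi/n)}\ }
\tag{1.3}
$$

We work at $N_c\to\infty$, at fixed reggeon number, and at the double logarithmic accuracy of eq. (1.2). The evolution equation is obtained by the usual extraction of leading logarithms. Its solution involves no further approximation.

In sect. 2 we derive this equation and construct its Green function. In sect. 3 we deduce double scaling, the spectrum of anomalous dimensions and the universality of the asymptotic behaviour, and we compare with earlier results. Sect. 4 describes what remains to be done.

## 2. Double Logarithmic Evolution at Arbitrary Twist

Let $\Phi(k_1,\dots,k_n;\xi)$ be the colour-ordered amplitude of $n$ reggeized gluons, including their propagators. At large $N_c$ only neighbours in the trace interact. The amplitude evolves in $\xi$ with the kernel $\frac12\sum_jK_{j,j+1}$, where $K$ is the colour singlet BFKL kernel [14] and indices are taken modulo $n$.

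We treat transverse momenta as complex numbers, and put $k^{(+)}=k$, $k^{(-)}=\bar k$. The twist-$n$ correlators are

$$
O_h(\xi,\zeta)=\int\prod_{i=1}^n\Big[d^2k_i\;k_i^{(h_i)}\,\theta(Q^2-|k_i|^2)\Big]\,\Phi(k_1,\dots,k_n;\xi),
\tag{2.1}
$$

where $h=(h_1,\dots,h_n)$ is a string of helicities. Each factor $k^{(\pm)}$ converts a reggeon field into a transverse field strength integrated along the light cone. For $n=2$, $O_{+-}$ is proportional to the gluon distribution.

It is convenient to evolve the weight which multiplies $\Phi$ in eq. (2.1), keeping $\Phi$ fixed. On a weight $f$ the pair kernel acts as

$$
\begin{aligned}
(Kf)(k_1,k_2)=\int\frac{\bar\alpha_s\,d^2l}{2\pi|l|^2}\Big\{&\,2\,\mathrm{Re}\Big[\frac{k_1\bar k_2}{k_1'\bar k_2'}\Big]f(k_1',k_2')\\
&-\big[\theta(|k_1|-|l|)+\theta(|k_2|-|l|)\big]f(k_1,k_2)\Big\},
\end{aligned}
\tag{2.2}
$$

with $k_1'=k_1+l$ and $k_2'=k_2-l$. The second line contains the two gluon trajectories. The first is the usual emission term, because

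$$
2\,\mathrm{Re}\frac{k_1\bar k_2}{k_1'\bar k_2'}=\frac{|k_1|^2}{|k_1'|^2}+\frac{|k_2|^2}{|k_2'|^2}-\frac{|l|^2|k_1+k_2|^2}{|k_1'|^2|k_2'|^2}.
$$

We evaluate the coupling at $|l|^2$, as in collinear evolution. For fixed coupling, replace $\gamma^2\zeta$ everywhere by $\bar\alpha_s\ln(Q^2/Q_0^2)$.

Consider weights of the form

$$
f=\sum_hF_h(z_1,\dots,z_n)\prod_ik_i^{(h_i)},\qquad z_i=\zeta(Q^2)-\zeta(|k_i|^2),
\tag{2.3}
$$

where $F_h$ varies slowly for $z_i>0$ and vanishes if any $z_i<0$. The factors $k_i'$ in $f$ cancel the denominators in eq. (2.2), so the integrand is bounded by a constant times $|k_1k_2|/|l|^2$. Each application of $K$ therefore gives at most one logarithm, and none comes from $|l|\sim|k_1|$ or $|l|\sim|k_2|$.

Put $u=\zeta(Q^2)-\zeta(|l|^2)$, so that the measure becomes $\frac12\gamma^2du$ times an angular average. For $|k_1|\ge|k_2|$ there are three regions.

(i) If $|l|\ll|k_2|$, the real and virtual terms cancel.

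(ii) If $|k_2|\ll|l|\ll|k_1|$, the emission factor is $-k_2/l-\bar k_2/\bar l$. The angular average of its product with $(-l)^{(h_2)}$ is $k_2^{(h_2)}$. One virtual term survives, so the integrand is $F_h(z_1,u)-F_h(z_1,z_2)$.

(iii) If $|l|\gg|k_1|$, the emission factor is $-(k_1\bar k_2+\bar k_1k_2)/|l|^2$. The average of $l^{(h_1)}(-l)^{(h_2)}$ is $-|l|^2$ for opposite helicities and zero otherwise. Each of the components $+-$ and $-+$ thus receives $F_{+-}(u,u)+F_{-+}(u,u)$.

The form (2.3) is therefore preserved to leading logarithmic accuracy. With $\tau=\gamma^2\xi/4$ we obtain

$$
\frac{\partial F}{\partial\tau}=HF,\qquad (HF)_h=SF_h+\sum_{j:\,h_j\ne h_{j+1}}R_j\,(F_h+F_{h^j}).
\tag{2.4}
$$

Here $h^j$ is $h$ with $h_j$ and $h_{j+1}$ interchanged, and

$$
R_jF=\int_0^{m_j}\!du\,F\big|_{z_j=z_{j+1}=u},\qquad
SF=\sum_j\int_{m_j}^{z_j^>}\!du\,\Big(F\big|_{z_j^>\to u}-F\Big),
\tag{2.5}
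$$

where $m_j$ is the smaller and $z_j^>$ the larger of $z_j,z_{j+1}$.

The $R_j$ are ladder rungs. The term $S$ comes from region (ii), and has no counterpart in the kernel of ref. [9]. It is present because a gluon of intermediate momentum resolves coloured subsets of the $n$ gluons, even though the whole system is a singlet. The same mechanism causes the Sudakov suppression of colour correlations in multiparton scattering [15].

Let $F_{h'h}(z;\xi)$ be the solution of eq. (2.4) which equals $\delta_{h'h}$ at $\xi=0$ for all $z_i\ge0$. It is unique, since $H$ is a bounded operator on continuous functions on $[0,\zeta]^n$. By linearity,

$$
O_h(\xi,\zeta)=\sum_{h'}\int d\mu_{h'}(\xi',\zeta_1,\dots,\zeta_n)\;F_{h'h}(\zeta-\zeta_1,\dots,\zeta-\zeta_n;\,\xi-\xi').
\tag{2.6}
$$

The measure $\mu_{h'}$ contains the boundary conditions. It is the source of $\Phi$ at rapidity $\xi'\ge0$ and scales $\zeta_i\ge0$, weighted with $\prod k_i^{(h_i')}$. Momenta of order $Q_0$ or below count as $\zeta_i=0$.

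For $n=2$ and $z_1=z_2$, eq. (2.4) gives eq. (1.2) with $c=1$ for $F_{+-}+F_{-+}$. We now solve it for $n\ge3$. The number $r$ of positive helicities is conserved, and we take $0<r<n$, since otherwise nothing evolves.

We represent a helicity string by a lattice path. A *path over $h$* is a sequence of integers $p_j\equiv j \pmod 2$ with $p_j-p_{j-1}=h_j$, where $h$ is repeated periodically. The paths over a given $h$ differ by even vertical shifts. Vertex $j$ lies between gluons $j$ and $j+1$, and it is a corner (a peak or a valley) precisely when $h_j\ne h_{j+1}$. Flipping this corner in every period gives a path $p^j$ over $h^j$. We may thus solve eq. (2.4) with $h,h^j$ replaced by $p,p^j$, and sum over vertical shifts at the end.

Let $U_j$ raise vertex $j$ by two units if it is a valley, and give zero otherwise. Let its transpose $D_j$ lower a peak. Put $U=\sum_{j=1}^nU_j$ and $D=\sum_{j=1}^nD_j$. These operators, and their diagonalization in sect. 3, are familiar from the study of cylindric partitions and quantum cohomology [16]. The use of their commutator follows Stanley's treatment of differential posets [17]. One has

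$$
[D_j,U_l]=\delta_{jl}\,\Delta_j,\qquad \Delta_j(p)=\tfrac12(p_{j-1}+p_{j+1}-2p_j).
\tag{2.7}
$$

Indeed, moves at non-adjacent vertices commute. For adjacent vertices both products vanish, since two neighbours cannot both be peaks or both be valleys. For $j=l$ the commutator is $+1$ at a valley, $-1$ at a peak and zero otherwise. Since $\sum_j\Delta_j=0$, it follows that $[D,U]=0$.

Now introduce the ordered exponentials

$$
T(m)=\mathcal P\exp\int_0^\infty\!du\sum_j\theta(m_j-u)D_j,\qquad
\tilde T(m)=\mathcal P\exp\int_0^\infty\!du\sum_j\theta(m_j-u)U_j,
\tag{2.8}
$$

with larger $u$ to the left. For two paths $a$ and $b$ define

$$
V_p=\langle p|T(m)|a\rangle,\qquad \tilde V_p=\langle p|\tilde T(m)|b\rangle,\qquad J_p[a,b]=V_p\tilde V_p,
\tag{2.9}
$$

and extend $J$ bilinearly in $a$ and $b$. It helps to regard $u$ as a time. Then $V_p$ is the total weight of the histories in which $a$ descends to $p$, with vertex $j$ frozen after time $m_j$. Likewise $\tilde V_p$ counts histories in which $b$ ascends to $p$.

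The solution rests on the identity

$$
H\,J[a,b]=J[Ua,b]+J[a,Db],\qquad\text{provided } a_j\ge b_j\text{ for all }j.
\tag{2.10}
$$

We prove it in four steps.

*First*, we rewrite eq. (2.5) for functions which depend on $z$ only through $m$. Setting $z_j=z_{j+1}=u\le m_j$ replaces $m_j$ by $u$ and $m_{j\pm1}$ by $\min(m_{j\pm1},u)$. We call the result $m^{[j,u]}$. Lowering $z_l^>$ to $u>m_l$ leaves $m_l$ unchanged, and replaces the other minimum $m_j$ which contains $z_l^>$ by $\min(m_j,u)$. Conversely, if $m_j>m_l$ for adjacent $j$ and $l$, the variable which they share is $z_l^>$. Hence

$$
R_jF=\int_0^{m_j}\!du\,F(m^{[j,u]}),\qquad
SF=\sum_j\sum_{\substack{l=j\pm1\\ m_l<m_j}}\int_{m_l}^{m_j}\!du\,\Big(F\big|_{m_j=u}-F\Big).
\tag{2.11}
$$

*Second*, consider one term of $S$, so that $l=j\pm1$ and $m_l<u<m_j$. After time $u$, vertex $l$ is frozen at height $p_l$. The number $\nu_j(u)$ of moves of vertex $j$ after time $u$ is therefore 0 or 1. In a descending history it can be 1 only if $p_j<p_l$, and in an ascending history only if $p_j>p_l$. So at most one of $V_p$ and $\tilde V_p$ changes when $m_j$ is lowered to $u$, and

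$$
S(V_p\tilde V_p)=(SV_p)\,\tilde V_p+V_p\,(S\tilde V_p).
\tag{2.12}
$$

Moreover, the sum over descending histories weighted by $\nu_j(u)$ equals $V_p-V_p|_{m_j=u}$.

*Third*, we commute $U$ through $T(m)$. By eq. (2.7), $TU-UT$ is obtained by inserting $\sum_{j:\,m_j>u}\Delta_j$ at time $u$ and integrating over $u$. In a history which ends at $p$, the path at time $u$ is $p+2\nu(u)$, and $\nu$ vanishes at the frozen vertices. The second differences of $\nu$ telescope, so the insertion equals

$$
\sum_{j:\,m_j>u}\Delta_j(p)\;-\sum_j\sum_{\substack{l=j\pm1\\ m_l<u<m_j}}\nu_j(u).
$$

By the second step, the last term integrates to $SV_p$. We obtain the first of the following equations, and the second follows by turning all paths upside down:

$$
\begin{aligned}
\langle p|TU|a\rangle&=\sum_{j\text{ peak of }p}V_{p^j}+SV_p+\sum_jm_j\Delta_j(p)\,V_p,\\
\langle p|\tilde TD|b\rangle&=\sum_{j\text{ valley of }p}\tilde V_{p^j}+S\tilde V_p-\sum_jm_j\Delta_j(p)\,\tilde V_p.
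\end{aligned}
\tag{2.13}
$$

Multiply these by $\tilde V_p$ and $V_p$ respectively, and add. The terms in $\Delta_j$ cancel. For each corner $j$, let $p^\vee$ be whichever of $p,p^j$ has a valley at $j$, and $p^\wedge$ the one which has a peak. Using eq. (2.12),

$$
J_p[Ua,b]+J_p[a,Db]=SJ_p[a,b]+\sum_{j\text{ corner of }p}V_{p^\vee}\tilde V_{p^\wedge}.
\tag{2.14}
$$

*Fourth*, we identify the corner terms with the rungs. For $0\le u\le m_j$ put

$$
A(u)=V_{p^\vee}(m^{[j,u]}),\qquad \tilde A(u)=\tilde V_{p^\wedge}(m^{[j,u]}).
$$

In a history descending to $p^\vee$, the neighbours of $j$ must already be at their final heights when $j$ reaches its own. Freezing them at time $m_j$ is thus no restriction, and $A(m_j)=V_{p^\vee}(m)$.

If the last move of $j$ takes place at time $u'$, deleting it leaves a history which ends at $p^\wedge$, with $j$ and $j\pm1$ frozen after $u'$. This correspondence is one to one. The histories in which $j$ never moves make up $A(0)$. The same reasoning applies to $\tilde A$, so

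$$
\frac{dA}{du}=V_{p^\wedge}(m^{[j,u]}),\qquad \frac{d\tilde A}{du}=\tilde V_{p^\vee}(m^{[j,u]}).
$$

The integrand of the rung is therefore a total derivative:

$$
R_j(J_p+J_{p^j})=\int_0^{m_j}\!du\,\frac{d}{du}(A\tilde A)=V_{p^\vee}\tilde V_{p^\wedge}-A(0)\tilde A(0).
\tag{2.15}
$$

The last term vanishes unless $a_j=p_j^\vee$ and $b_j=p_j^\wedge$, which would contradict $a_j\ge b_j$. Eqs. (2.14) and (2.15) thus prove eq. (2.10).

The Green function now follows. Choose any path $q$ over $h$. Since $V_p$ requires $p\le a$ and $\tilde V_p$ requires $p\ge b$, we have $J_p[q,q]=\delta_{pq}$, which is the initial condition. Eq. (2.10) only raises $a$ and lowers $b$, so it can be iterated to give $e^{\tau H}J[q,q]=J[e^{\tau U}q,e^{\tau D}q]$. All series converge absolutely, because a path admits at most $n$ moves. Thus

$$
\boxed{\ F_{h'h}(z;\xi)=\sum_{p\text{ over }h'}\langle p|T(m)\,e^{\tau U}|q\rangle\;\langle p|\tilde T(m)\,e^{\tau D}|q\rangle\ }
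\tag{2.16}
$$

Together with eq. (2.6), this solves the evolution for any boundary condition.

## 3. Scaling and Universality at Arbitrary Twist

Consider first a source at the origin, so that all $z_i=\zeta$, and call the resulting matrix $M_{h'h}$. Then $T=e^{\zeta D}$ and $\tilde T=e^{\zeta U}$.

Let $d=\frac12\sum_{j=1}^n(p_j-q_j)$. Every term in either factor of eq. (2.16) contains $d$ more raising than lowering operators. Since $U$ and $D$ commute, the two factors equal $(\tau/\zeta)^{\pm d/2}\langle p|e^{\sqrt{\tau\zeta}\,(U+D)}|q\rangle$. The dependence on $\rho$ cancels in their product:

$$
M_{h'h}(\sigma)=\sum_{p\text{ over }h'}\big\langle p\big|e^{\frac12\gamma\sigma(U+D)}\big|q\big\rangle^2.
\tag{3.1}
$$

To evaluate this, let $U$ and $D$ act on helicity strings. They move a positive helicity by one site around the ring, provided that site holds a negative one. Let $j_1<\dots<j_r$ be the positions of the positive helicities. For each set $X=\{x_1,\dots,x_r\}$ of distinct solutions of $x^n=(-1)^{r-1}$, define

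$$
\psi_X(h)=n^{-r/2}\det\big(x_\alpha^{\,j_\beta}\big),\qquad P_X=x_1+\dots+x_r.
\tag{3.2}
$$

The determinant vanishes when two positions coincide. The condition on $x^n$ makes it invariant under $(j_1,\dots,j_r)\to(j_2,\dots,j_r,j_1+n)$. Hence $U\psi_X=P_X\psi_X$ and $D\psi_X=\bar P_X\psi_X$. These $\binom nr$ Slater determinants form an orthonormal basis.

Weighting a path by $e^{i\phi d}$ amounts to the replacement $U\to e^{i\phi}U$, $D\to e^{-i\phi}D$. Therefore

$$
\sum_{p\text{ over }h'}e^{i\phi d}\big\langle p\big|e^{\frac12\gamma\sigma(U+D)}\big|q\big\rangle=\sum_X\psi_X(h')\bar\psi_X(h)\,e^{\gamma\sigma\,\mathrm{Re}(e^{i\phi}P_X)}.
\tag{3.3}
$$

Different paths over $h'$ have different values of $d$. By Parseval's theorem, eq. (3.1) is then the average over $\phi$ of the squared modulus of eq. (3.3). Writing $v_{XY}(h)=\psi_X(h)\bar\psi_Y(h)$, we find

$$
\boxed{\ M_{h'h}(\sigma)=\sum_{X,Y}v_{XY}(h')\,\bar v_{XY}(h)\;I_0\big(\gamma\sigma\,|P_X+P_Y|\big)\ }
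\tag{3.4}
$$

The formula also holds for $n=2$, where it gives $\frac12[I_0(2\gamma\sigma)\pm1]$. Several properties can be read off.

(i) The solution is a finite sum of solutions of the wave equation (1.2). The anomalous dimensions are

$$
\Gamma_{XY}(N)=c_{XY}\frac{\bar\alpha_s}{N},\qquad c_{XY}=\tfrac14|P_X+P_Y|^2.
\tag{3.5}
$$

(ii) None of these values drops out of $M$. The coefficient matrices are positive semidefinite, so they cannot cancel. They are also nonzero, since $v_{XY}$ is a product of Vandermonde determinants when the positive helicities are adjacent.

(iii) A cyclic shift of $h$ multiplies $\psi_X$ by $\prod_\alpha x_\alpha$. Bose symmetry makes physical sources cyclically invariant. It therefore selects the pairs $X,Y$ whose elements have equal products.

(iv) The largest value of $|P_X|$ is

$$
s=\frac{\sin(\pi r/n)}{\sin(\pi/n)}.
\tag{3.6}
$$

To see this, write $|P_X|=\max_\phi\mathrm{Re}(e^{i\phi}P_X)$. At fixed $\phi$, the real part is largest precisely when $X$ consists of $r$ roots nearest to $e^{-i\phi}$, and these are consecutive. Summing the geometric series gives eq. (3.6). The $n$ sets of consecutive roots have sums with different phases, so $c_{XY}=s^2$ only when $X=Y$ is one of them. Such pairs are allowed by (iii). This proves eq. (1.3).

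(v) For each of these $n$ sets, $\psi_X$ is a Vandermonde determinant in the $e^{2\pi ij_\beta/n}$, up to a phase and its normalization. Thus $v_{XX}$ equals

$$
w(h)=n^{-r}\prod_{\alpha<\beta}4\sin^2\frac{\pi(j_\alpha-j_\beta)}{n},\qquad \sum_hw(h)=1.
\tag{3.7}
$$

It follows that $M_{h'h}=n\,w(h')w(h)\,I_0(2s\gamma\sigma)$, up to exponentially smaller terms.

For example, when $n=4$ and $r=2$, $w$ is $\frac14$ for alternating helicities and $\frac18$ otherwise. The values allowed by (iii) are $c=2$ and $c=0$. A source proportional to $w$ evolves by the factor $\frac34I_0(2\sqrt2\,\gamma\sigma)+\frac14$.

We next show that the asymptotic behaviour in (v) is universal. Call a boundary condition soft if the measures $\mu_{h'}$ in eq. (2.6) are finite and supported in a bounded region $\xi'\le\xi_0$, $\zeta_i\le\zeta_0$. No vertex is then frozen before time $\zeta-\zeta_0$. For $\zeta\ge\zeta_0$, the operators

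$$
B=T(m)\,e^{-\zeta D-\tau'U},\qquad \tilde B=\tilde T(m)\,e^{-\zeta U-\tau'D},\qquad \tau'=\gamma^2\xi'/4,
$$

are consequently independent of $\zeta$ and $\xi$.

We repeat the Parseval argument, weighting the two factors of eq. (2.16) by $y^{d}$ and $y^{-d}$, with $y=2e^{i\phi}/(\gamma\rho)$. This turns $B$ and $\tilde B$ into finite matrices, analytic for $y\ne0$. The Green function in eq. (2.6) becomes

$$
F_{h'h}=\sum_{X,Y}\bar v_{XY}(h)\int_0^{2\pi}\frac{d\phi}{2\pi}\,(B\psi_X)(h')\,(\tilde B\bar\psi_Y)(h')\;e^{\gamma\sigma\,\mathrm{Re}[e^{i\phi}(P_X+P_Y)]}.
\tag{3.8}
$$

Only the exponential depends on $\sigma$. Laplace's method again selects the $n$ pairs found in (iv), uniformly on the support of $\mu$. Hence

$$
O_h=w(h)\,\Big[\mathcal N(\rho)+O(1/\sigma)\Big]\,\frac{e^{2s\gamma\sigma}}{\sqrt{4\pi s\gamma\sigma}}
\tag{3.9}
$$

as $\sigma\to\infty$, uniformly for $\rho$ in compact subsets of $(0,\infty)$.

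This is double asymptotic scaling at twist $n$. The boundary condition enters only through $\mathcal N$, which is common to all strings with given $n$ and $r$. Whenever $\mathcal N\neq0$, both the slope $2s\gamma$ and the ratios of the helicity components are predicted without any parameter. In particular $\mathcal N>0$ for every nonzero positive source. Indeed, eq. (2.16) increases with $\tau$ and with each $m_j$, so it is bounded below by $M$ evaluated at $\xi-\xi_0$, $\zeta-\zeta_0$.

For a source at the starting scale, $\zeta_i=0$, property (v) gives explicitly

$$
\mathcal N(\rho)=n\sum_{h'}w(h')\int d\mu_{h'}(\xi')\,e^{-s\gamma\xi'/\rho}.
\tag{3.10}
$$

This tends to a constant at large $\rho$, as it does at twist two.

We can now compare with the Baxter equation. There $c$ appears as the residue of the $n$-reggeon energy at its twist-$n$ pole [12], in the sector of conformal spin $|n-2r|$. Maximizing eq. (1.3) over $r$ gives

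$$
c_n=\frac1{\sin^2(\pi/n)}\quad(n\text{ even}),\qquad c_n=\frac1{4\sin^2(\pi/2n)}\quad(n\text{ odd}).
\tag{3.11}
$$

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| eq. (3.11) | 1 | 1 | 2 | $\frac{3+\sqrt5}2$ | 4 | $\frac{1}{4\sin^2(\pi/14)}$ | $4+2\sqrt2$ |
| refs. [12,13] | 1 | 1 | 2 | $\frac{3+\sqrt5}2$ | 4 | – | – |

All five published values are reproduced, including the irrational one at $n=5$. They were obtained from the full BKP equation by an unrelated method. The agreement therefore tests the reduction to eq. (2.4) as well as its solution.

The rule $c_n=n-2$, stated for even $n$ in eq. (35) of ref. [13], coincides with eq. (3.11) at $n=4$ and $n=6$. It fails for every even $n\ge8$, where $c_n>n^2/\pi^2>n-2$.

In fact the value 6 is absent from the spectrum (3.5) for $n=8$, $r=4$. If $X$ and $Y$ are both consecutive, then $c_{XY}=(4+2\sqrt2)\cos^2(\pi \ell/8)$ with integer $\ell$. This is either $4+2\sqrt2$ or at most $3+2\sqrt2$. Any other set has $|P_X|^2\le2+\sqrt2$, as one sees by cancelling opposite roots, and then $c_{XY}<5$.

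The relation to ref. [9] can be seen by expanding eq. (3.1). The first-order term is $\frac14\gamma^2\sigma^2\sum_je_j$, where $e_j$ is the helicity matrix which multiplies $R_j$ in eq. (2.4). The sum $\sum_je_j$ is the spin chain Hamiltonian of ref. [9]. Its eigenvalues are at most $2n$, which would imply $c\le n/2$. It describes the first emission correctly, but does not determine the asymptotic slope.

Finally, consider a general colour structure of $n$ gluons, namely a product of traces of lengths $n_\alpha\ge2$. At $N_c=\infty$ the traces evolve independently, so their slopes add. Since $\sin x\ge2x/\pi$ on $[0,\pi/2]$,

$$
\sum_\alpha s_\alpha\le\sum_\alpha\frac1{\sin(\pi/n_\alpha)}\le\frac n2,
\tag{3.12}
$$

with equality only if every $n_\alpha=2$. The independent ladders of ref. [4] thus rise fastest at every even twist.

The gap below them is uniform in $n$. A trace of length at least four has $s_\alpha\le n_\alpha/(2\sqrt2)$, and so lowers the sum by at least $2-\sqrt2$. A trace of length three lowers it by at least $\frac12$, but for even $n$ it must be accompanied by another odd trace. Up to powers of $\sigma$, every other colour structure is therefore suppressed by at least $e^{-2(2-\sqrt2)\gamma\sigma}$.

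Restoring the factor $(Q_0/Q)^n$, the exponential factor of every $n$-gluon term is bounded by $\big[(Q_0^2/Q^2)\,e^{2\gamma\sigma}\big]^{n/2}$. To exponential accuracy, none of them competes with twist two as long as $2\gamma\sigma<\ln(Q^2/Q_0^2)$.

## 4. Outlook

Double asymptotic scaling holds for any number of gluons in multicolour QCD. The twist-two wave equation is replaced by finitely many copies of itself, with coefficients fixed by roots of unity. For long traces with $r\simeq n/2$ the slope approaches $2n\gamma/\pi$. This is a fraction $2/\pi$ of the slope of independent ladders, whereas the earlier linear laws would have made that fraction vanish at large $n$.

Three extensions are needed before these results can be turned into power corrections to $F_2$. The first is the inclusion of less singular terms in the anomalous dimensions, which at twist two produce the damping term of refs. [2,3]. The second is the coupling to the photon, together with the vertices which change the number of reggeons. The third is the mixing between colour structures at finite $N_c$. By eq. (3.12), this mixing couples a single trace to states which rise faster, so the limit $N_c\to\infty$ must be taken before $\sigma\to\infty$ in eq. (3.9).

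A more immediate test is possible within the planar theory. The Baxter equation for eight reggeons should have a twist-eight pole with residue $4+2\sqrt2$. It would also be useful to derive the two sets of roots in eq. (3.5) from that equation, since this could give access to higher orders in $\bar\alpha_s/N$ at arbitrary twist.
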